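\documentclass[a4paper]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algothm}[theorem]{Algorithm}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
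\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sharpP}{\#\mathsf{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}

\title{The complexity of counting twisted conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of computing the Reidemeister number of a pair of homomorphisms into any fixed polycyclic-by-finite group \(G\). Its finiteness can always be decided in polynomial time. Its value is computable in polynomial time if \(G\) is nilpotent-by-finite, and is \(\sharpP\)-complete for every other \(G\). The same dichotomy holds for the number of double cosets. We also show that on a closed orientable surface of sufficiently high genus the Nielsen coincidence number is not computable, and that it is undecidable whether two self-maps can be deformed to be coincidence free.
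\end{abstract}

\maketitle

\section{Introduction}

A pair of group homomorphisms \(\varphi,\psi\colon H \to G\) defines a right action of \(H\) on the set \(G\), in which \(h\) sends \(g\) to \((h\varphi)^{-1}g(h\psi)\). Its orbits are the \emph{\((\varphi,\psi)\)-twisted conjugacy classes}. Their number, which may be infinite, is the \emph{Reidemeister number} \(R(\varphi,\psi)\). Ordinary conjugacy classes are one example. Double cosets \(UgV\), which arise from the two projections of \(H = U \times V\), are another.

These notions come from topology. The coincidence points of two maps \(f,g\) between closed manifolds are labelled by the twisted conjugacy classes of the induced homomorphisms. For oriented manifolds of equal dimension, the number of classes with non-zero total index is the \emph{Nielsen number} \(N(f,g)\), a lower bound for the number of coincidence points of every pair homotopic to \((f,g)\); see \cite{Gon}.

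For polycyclic-by-finite groups, the main algebraic questions are known to be decidable. Roman'kov solved the twisted conjugacy problem for polycyclic groups \cite{Rom}, Dekimpe and Tertooy computed Reidemeister numbers when \(G = H\) \cite{DT}, and Tertooy recently did so for arbitrary polycyclic-by-finite \(G\) and \(H\) \cite{Ter26}. The last algorithm comes without a bound on its running time. It tests candidate representatives for twisted conjugacy in pairs, a step that its author singles out as a potential bottleneck.

Work on the cost of such computations has concentrated on decision and search problems, such as conjugacy in nilpotent groups \cite{MMNV}, in metabelian groups \cite{MU} and in families of polycyclic groups \cite{CK}; see also the survey \cite{GK}. Here we study the counting problem. Fix a group \(G\) with a finite generating set.

\begin{problem}\label{prob:A}
Given words representing the images of generators \(h_1,\dots,h_m\) of a group \(H\) under two homomorphisms \(\varphi,\psi\colon H \to G\), compute \(R(\varphi,\psi)\).
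\end{problem}

The size of an instance is the total length \(\ell \geq 2\) of these words. The group \(H\) and the number \(m\) may vary, and no presentation of \(H\) is needed: the answer depends only on the subgroup of \(G \times G\) generated by the pairs \((h_i\varphi,h_i\psi)\). Our main result determines the complexity of this problem for every polycyclic-by-finite group.

\begin{maintheorem}\label{thm:A}
Let \(G\) be a polycyclic-by-finite group.
\begin{enumerate}[label=(\roman*)]
\item Whether \(R(\varphi,\psi)\) is finite can be decided in polynomial time.
\item If \(G\) is nilpotent-by-finite, then \(R(\varphi,\psi)\), and representatives of the classes if there are finitely many, can be computed in polynomial time.
\item If \(G\) is not nilpotent-by-finite, then computing \(R(\varphi,\psi)\) is \(\sharpP\)-complete. It is already \(\sharpP\)-hard to count the double cosets \(UgV\), where \(U\) has finite index in \(G\) and \(V\) is cyclic.
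\end{enumerate}
\end{maintheorem}

Completeness refers to polynomial-time Turing reductions. Thus, unless every function in \(\sharpP\) is computable in polynomial time, Problem~\ref{prob:A} for a polycyclic-by-finite group has a polynomial-time solution exactly when the group is nilpotent-by-finite. The degrees of our polynomials depend on \(G\), and we make no claim about running times when \(G\) is part of the input.

The upper bounds use no tests for twisted conjugacy in \(G\). They rest on a linear-algebra criterion for finiteness, together with the following reduction to a finite group.

\begin{maintheorem}\label{thm:B}
Let \(G\) be polycyclic-by-finite. There is a constant \(c\) such that, whenever \(R(\varphi,\psi)<\infty\), every \((\varphi,\psi)\)-twisted conjugacy class is a union of cosets of one normal subgroup \(K\) of index at most \(2^{\ell^c}\). If \(G\) is nilpotent-by-finite, the index can be taken to be at most \(\ell^c\).
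\end{maintheorem}

That some \(K\) of finite index exists follows from the separability of twisted conjugacy classes \cite[Thm.~5.1]{Ter25}. What is new is the bound, and the explicit description of \(K\) in Section~\ref{sec:finite}.

Outside the polycyclic-by-finite groups a third behaviour appears, and it affects the topological invariants themselves.

\begin{maintheorem}\label{thm:C}
There is an integer \(h_0 \geq 3\) with the following property. Let \(\Sigma\) and \(S\) be closed orientable surfaces of genus at least \(h_0\) and at least \(3\), respectively. No algorithm takes two maps \(f,g\colon \Sigma \to S\), given by their induced homomorphisms, and computes \(N(f,g)\). Nor does any algorithm decide whether \((f,g)\) is homotopic to a coincidence-free pair.
\end{maintheorem}

In particular one may take \(\Sigma = S\). The algebraic input to Theorem~\ref{thm:C} is Mihailova's construction \cite{Mih}. Myasnikov, Nikolaev and Ushakov showed that twisted conjugacy for pairs of homomorphisms of free groups is undecidable \cite{MNU}, and Carvalho recently proved the same for the triviality of their coincidence groups \cite{Car}. We have not found the topological statement in the literature.

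Several ideas in the proof of Theorem~\ref{thm:A} have precedents. Nikolaev and Ushakov used exponential distortion to prove that subset sum is \(\mathsf{NP}\)-complete in every polycyclic group that is not nilpotent-by-finite \cite{NU}. Encoding Boolean variables by distinct primes goes back to Stockmeyer and Meyer \cite{SM}, and the hardness of counting orbits of permutation groups is discussed by Goldberg \cite{Gol}. Lemma~\ref{lem:infinite} plays the role that Robinson's theorem on surjective derivations \cite{Rob} plays in \cite{Ter26}.

Section~\ref{sec:prelims} collects the results we quote. In Section~\ref{sec:affine} we study orbits of soluble matrix groups on an affine space, and in Section~\ref{sec:finite} we deduce Theorem~\ref{thm:B} and the upper bounds of Theorem~\ref{thm:A}. The lower bound is proved in Section~\ref{sec:double}, and Theorem~\ref{thm:C} in Section~\ref{sec:surfaces}.

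\section{Preliminaries}\label{sec:prelims}

Groups act on the right, and matrices act on row vectors. We write \(x^y = y^{-1}xy\) and \([x,y] = x^{-1}y^{-1}xy\). For a tuple \(g = (g_1,\dots,g_s)\) and \(x \in \ZZ^s\) we put \(g^x = g_1^{x_1}\cdots g_s^{x_s}\). If the \(g_i\) are unipotent matrices, this is defined for arbitrary scalars \(x_i\) through \(\exp\) and \(\log\).

We need three results from complexity theory.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \cite{BS} Every element of a finite group \(F\) is computed from any generating set by a straight-line program of length at most \((1+\log_2|F|)^2\).
\item \cite{TW} The number of strings of a given polynomial length that satisfy a predicate in the polynomial hierarchy can be computed in polynomial time with a \(\sharpP\) oracle.
\item \cite[Thm.~1]{BG} Let \(W\) be a symmetric matrix with positive rational entries and rank at least \(2\). It is \(\sharpP\)-hard to compute \(\sum_\sigma \prod_{ij \in E} W_{\sigma(i)\sigma(j)}\) for a multigraph \((V,E)\), where \(\sigma\) runs over all maps from \(V\) to the index set of \(W\).
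\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ising}
Let \(w \neq 1\) be a positive rational number. It is \(\sharpP\)-hard to compute, for a simple graph \(X = (V,E)\), the sum
\[ Z_w(X) = \sum_{T \subseteq V} w^{e(T)}, \]
where \(e(T)\) is the number of edges with both ends in \(T\).
\end{corollary}
\begin{proof}
This is the sum in (iii) for \(W = \left(\begin{smallmatrix}1&1\\1&w\end{smallmatrix}\right)\). Replacing each edge of a multigraph by a path of length \(3\) gives a simple graph, whose sum for \(W\) equals the sum of the multigraph for \(W^3\). The matrix \(W^3\) is positive, symmetric and of rank \(2\).
\end{proof}

For algebraic groups we refer to \cite{Bor}, and for polycyclic and unipotent groups to \cite{Seg}. We use freely that orbits of unipotent groups on affine varieties are closed. We also use that, if unipotent matrices \(c_i\) generate a unipotent group, then the \(\log c_i\) generate the Lie algebra of its Zariski closure. The next lemma is well known; compare \cite{Dix}.

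\begin{lemma}\label{lem:neat}
Let \(\Delta \leq \GL_n(\ZZ)\) be soluble-by-finite, with all elements congruent to \(1\) modulo \(3\). Then its Zariski closure is connected and soluble. The unipotent elements of \(\Delta\) form a normal subgroup with torsion-free abelian quotient.
\end{lemma}
\begin{proof}
The eigenvalues of elements of \(\Delta\) are algebraic units congruent to \(1\) modulo \(3\). The only root of unity \(\zeta\) of this kind is \(1\), because all conjugates of the algebraic integer \((\zeta-1)/3\) have absolute value less than \(1\). So the eigenvalues generate a torsion-free group. Hence each cyclic subgroup of \(\Delta\), and therefore \(\Delta\) itself, has connected closure. This closure is soluble, so it is triangularisable by the Lie--Kolchin theorem. The remaining claim follows by taking diagonal entries.
\end{proof}

To keep track of sizes, fix a dimension \(n\) and let \(B \geq 2\). We call a rational number \emph{small} if its numerator and denominator are at most \(B^{O(1)}\), with an implied constant depending only on \(n\). A matrix is small if its entries are. A polynomial map is small if it has bounded degree and small coefficients. Anything obtained from small data by a bounded number of arithmetic operations is small. This covers linear algebra in bounded dimension, Jordan decompositions, \(\exp\) and \(\log\) on nilpotent and unipotent matrices, and composition of small polynomial maps.

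Let \(X_1,\dots,X_s\) be a basis of the Lie algebra of a unipotent \(\QQ\)-group \(\bU \leq \GL_n\). We call it a \emph{Mal'cev basis} if each \(\langle X_{j+1},\dots,X_s\rangle\) is an ideal in the subalgebra \(\langle X_j,\dots,X_s\rangle\). Then every \(v \in \bU\) is uniquely of the form \(\exp(t_1X_1)\cdots\exp(t_sX_s)\). If the basis is small, the \emph{coordinates} \(t_j\) are small polynomial functions of \(v\). Indeed, \(t_1\) is a linear function of \(\log v\), and we can divide off the first factor and repeat.

\section{Orbits on an affine space}\label{sec:affine}

\begin{definition}\label{def:system}
A \emph{standard system} in dimension \(n\) consists of
\begin{itemize}
\item a soluble group \(\Delta \leq \GL_n(\ZZ)\) whose elements are congruent to \(1\) modulo \(3\), and a unipotent subgroup \(C\) with \(\Delta' \leq C \leq \Delta\);
\item elements \(g_1,\dots,g_s\) that generate \(\Delta\) modulo \(C\);
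\item finitely many elements \(c_j \in C\) whose logarithms generate the Lie algebra \(\fc\) of the Zariski closure \(\bC\) of \(C\);
\item a \(\Delta\)-invariant closed \(\QQ\)-subvariety \(Y \subseteq \mathbb{A}^n\), isomorphic over \(\QQ\) to an affine space, and a point \(y \in Y(\ZZ)\).
\end{itemize}
Let \(u_i\) be the unipotent part of \(g_i\) in its Jordan decomposition, and set
\[ \fu = \fc + \sum_i \QQ \log u_i. \]
The system is \emph{transitive} if the vector space \(y\fu\) has dimension \(\dim Y\).
\end{definition}

Let \(\bD\) be the Zariski closure of \(\Delta\), and \(\bU\) its unipotent radical. By Lemma~\ref{lem:neat}, \(\bD/\bU\) is a torus. The group \(\bD/\bC\) is commutative, and it is generated as an algebraic group by the images of the semisimple and unipotent parts of the \(g_i\). Hence \(\fu\) is the Lie algebra of \(\bU\). The orbit \(y\bU\) is closed and of dimension \(\dim y\fu\). So the system is transitive if and only if \(y\bU = Y\). For fixed \(n\), transitivity can be tested in polynomial time from the \(g_i\), the \(c_j\), \(y\) and \(\dim Y\).

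\begin{lemma}\label{lem:infinite}
If a standard system is not transitive, then \(\Delta\) has infinitely many orbits on every \(\Delta\)-invariant Zariski dense subset of \(Y(\ZZ)\).
\end{lemma}
\begin{proof}
The ideal of \(y\bU\) in \(\QQ[Y]\) is a non-zero \(\bU\)-module, so it contains a non-zero \(\bU\)-invariant function. This function vanishes at \(y\) and is therefore not constant. The torus \(\bD/\bU\) acts diagonalisably on the \(\bU\)-invariant functions with algebraic coefficients. Hence one of its eigenvectors is not constant.

Let \(F \in \QQ[Y]\) be the product of the Galois conjugates of this eigenvector. As \(Y\) is an affine space, \(F\) is not constant. Each element of \(\Delta\) multiplies \(F\) by a rational number. This number is \(\pm 1\), since \(\Delta\) preserves the finitely generated group of restrictions to \(Y\) of integer polynomials of any given bounded degree. So \(F^2\) is constant on orbits. Since \(Y\) is irreducible, \(F^2\) takes infinitely many values on every dense subset.
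\end{proof}

In the transitive case we show that every orbit is a union of congruence classes, for one modulus of controlled size. We first need a polynomial section of the orbit map.

\begin{lemma}\label{lem:section}
Let \(\bU \leq \GL_n\) be a unipotent \(\QQ\)-group whose Lie algebra has a small basis, and let \(y \in \QQ^n\) be small. There is a small polynomial map \(P\colon \mathbb{A}^n \to \bU\), computable in polynomial time, with \(yP(z) = z\) for all \(z \in y\bU\).
\end{lemma}
\begin{proof}
After a small change of basis, \(\bU\) is upper unitriangular. Let \(\bU_i\) be the subgroup that fixes the first \(i\) coordinates of \(y\). The map \(v \mapsto (yv-y)_i\) is a homomorphism from \(\bU_{i-1}\) to the additive group, with kernel \(\bU_i\). If it is non-trivial, choose a small \(X_i\) in the Lie algebra of \(\bU_{i-1}\) with \((yX_i)_i = 1\). Otherwise put \(X_i = 0\). Define \(P_0(z) = 1\) and
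\[ t_i(z) = \bigl(zP_{i-1}(z)^{-1}-y\bigr)_i, \qquad P_i(z) = \exp(t_i(z)X_i)\,P_{i-1}(z). \]
If \(zP_{i-1}(z)^{-1} = yv\) with \(v \in \bU_{i-1}\), then \(v\exp(-t_i(z)X_i) \in \bU_i\). By induction, \(zP_i(z)^{-1} \in y\bU_i\) for all \(z \in y\bU\). Take \(P = P_n\).
\end{proof}

\begin{proposition}\label{prop:modulus}
Consider a transitive standard system in which the entries of \(y\), the \(g_i\) and the \(c_j\) have absolute value at most \(B\). There is a positive integer \(M \leq B^{O(1)}\) such that any two points of \(Y(\ZZ)\) that are congruent modulo \(M\) lie in the same \(\Delta\)-orbit. For fixed \(n\), it can be computed in polynomial time with an oracle for factoring integers of magnitude \(B^{O(1)}\).
\end{proposition}
\begin{proof}
Let \(\bS\) be the stabiliser of \(y\) in \(\bU\), with Lie algebra \(\fs = \{X \in \fu \mid yX = 0\}\). We build a small Mal'cev basis of \(\fu\) from three parts, in this order:
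\begin{enumerate}
\item elements of \(\fs\) that form a basis of \((\fs+\fc)/\fc\);
\item elements \(\log u_i\), for \(i\) in some set \(I\), that form a basis of \(\fu/(\fs+\fc)\);
\item elements \(\log w_1,\dots,\log w_r\) that form a basis of \(\fc\) adapted to its lower central series, where each \(w_j\) is a left-normed commutator in the \(c\)'s, of weight between \(1\) and \(n\).
\end{enumerate}
The third choice is possible because the logarithms of the commutators of weight \(j\) span the \(j\)-th lower central factor of \(\fc\). The result is a Mal'cev basis because \(\fu/\fc\) is abelian. From now on, \(u\) and \(g\) denote the tuples indexed by \(I\).

Write the section \(P\) of Lemma~\ref{lem:section} in these coordinates. The factors from the first part fix \(y\). We obtain small polynomial maps \(x\) and \(t\) on \(\mathbb{A}^n\) such that
\begin{equation}\label{eq:param}
z = y\,u^{x(z)}\,w^{t(z)} \qquad \text{for all } z \in Y.
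\end{equation}

We claim that
\begin{equation}\label{eq:translate}
x(zg^\xi) = x(z)+\xi \qquad \text{for all } z \in Y \text{ and } \xi \in \ZZ^I.
\end{equation}
The quotient \(\bU/\bC\bS\) is a vector group with basis the images of the \(u_i\), \(i \in I\). For \(v \in \bU\), the vector \(x(yv)\) gives the coordinates of \(v\) in this quotient. If \(\gamma \in \bD\), then \(yv\gamma = (y\gamma)v^\gamma\) and \(v^\gamma \equiv v\) modulo \(\bC\). Since \(y\gamma \in y\bU\), it follows that \(x(z\gamma) = x(z)+x(y\gamma)\) for all \(z \in Y\). Thus \(\gamma \mapsto x(y\gamma)\) is a morphism of algebraic groups from \(\bD\) to a vector group. Such a morphism kills semisimple elements, so it takes the same value on \(g_i\) as on \(u_i\). This proves \eqref{eq:translate}.

Next, define the small polynomial map \(\tau\) on \(\mathbb{A}^n \times \mathbb{A}^n\) by
\[ w^{\tau(z,z')} = \bigl(w^{t(z)}\bigr)^{-1}w^{t(z')}, \]
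and let \(M_1\) be the least common denominator of its coefficients. Since \(\tau(z,z) = 0\), the vector \(\tau(z,z')\) is integral whenever \(z\) and \(z'\) are integral and congruent modulo \(M_1\). In that case \(w^{\tau(z,z')} \in C\). By \eqref{eq:param}, for \(z,z' \in Y(\ZZ)\) we get
\begin{equation}\label{eq:fibre}
x(z) = x(z') \ \text{ and } \ z \equiv z' \pmod{M_1} \quad\Longrightarrow\quad z' \in zC.
\end{equation}

Let \(M_2\) be the least common denominator of the coefficients of \(x\). Put \(L = |\GL_n(\ZZ/M_1)|\) and \(M = M_1M_2L\). Then \(M \leq B^{O(1)}\), and \(L\) can be computed from the factorisation of \(M_1\). Suppose that \(z,z' \in Y(\ZZ)\) are congruent modulo \(M\). Then \(\xi = x(z')-x(z)\) lies in \(L\ZZ^I\), so \(g^\xi \equiv 1\) modulo \(M_1\). Hence \(zg^\xi \equiv z'\) modulo \(M_1\), and \(x(zg^\xi) = x(z')\) by \eqref{eq:translate}. Now \eqref{eq:fibre} gives \(z' \in zg^\xi C\).
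\end{proof}

\section{Reduction to a finite group}\label{sec:finite}

Let \(G\) be a fixed polycyclic-by-finite group. By the Auslander--Swan theorem we may assume that \(G \leq \GL_k(\ZZ)\). If \(G\) is nilpotent-by-finite, we choose the embedding so that a subgroup of finite index is unipotent; see \cite[Ch.~5]{Seg}. Implied constants now depend on \(G\).

Let \(G_0\) be the kernel of reduction modulo \(3\) in \(G\), and let \(N\) be the set of unipotent elements of \(G_0\). Both are normal subgroups of \(G\). By Lemma~\ref{lem:neat}, \(\Lambda = G_0/N\) is free abelian, say of rank \(d\), and we write it additively. If \(G\) is nilpotent-by-finite, then \(G_0 = N\), because the closure of \(G_0\) is connected. Fix a transversal of \(G_0\) in \(G\), and let \(\bN\) be the Zariski closure of \(N\).

Given an instance of Problem~\ref{prob:A}, let \(\Gamma \leq G \times G\) be generated by the pairs \((h_i\varphi,h_i\psi)\). It acts linearly on the set \(\ZZ^n\) of \(k \times k\) integer matrices, where \(n = k^2\), by
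\[ z \cdot (a,b) = a^{-1}zb. \]
Its orbits on \(G\) are the twisted conjugacy classes. Put \(\Gamma_0 = \Gamma \cap (G_0 \times G_0)\). This subgroup has bounded index, so Schreier's method gives \(O(\ell)\) generators \(\gamma_i\), each a pair of words of length \(O(\ell)\). It acts by matrices congruent to \(1\) modulo \(3\), and we identify its subgroups with their images in \(\GL_n(\ZZ)\).

\begin{algothm}\label{alg:finite}
There is a polynomial-time algorithm that decides whether \(R(\varphi,\psi)\) is finite.
\end{algothm}
\begin{proof}
The number \(R(\varphi,\psi)\) is finite if and only if \(\Gamma_0\) has finitely many orbits on \(G\). For \(r\) in the transversal, \(\Gamma_0\) acts on \(rG_0/N\) by translations, through the homomorphism
\[ \delta_r\colon \Gamma_0 \to \Lambda, \qquad (a,b) \mapsto (a^r)^{-1}bN. \]
The images of the \(\gamma_i\) have coordinates \(O(\ell)\), which can be read off from the words. If some \(\delta_r\) has infinite cokernel, then \(R(\varphi,\psi) = \infty\) and we stop.

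Otherwise, for each \(r\) choose \(d\) of the \(\gamma_i\) with independent images. These images span a sublattice of index \(e_r \leq \ell^{O(1)}\), which contains \(e_r\Lambda\). We can therefore list polynomially many words \(y\), of polynomial length, such that every \(\Gamma_0\)-orbit on \(G\) meets one of the cosets \(yN\). If \(y \in rG_0\), then the stabiliser of \(yN\) in \(\Gamma_0\) is \(\ker\delta_r\). So \(R(\varphi,\psi)\) is finite if and only if \(\ker\delta_r\) has finitely many orbits on \(yN\), for each listed \(y\).

We attach a standard system to each \(y\). Cramer's rule gives vectors \(x\) with entries of magnitude \(\ell^{O(1)}\) that span a sublattice of finite index in the lattice of relations among the images of the \(\gamma_i\). Let the \(g_j\) be the corresponding products \(\gamma^x\). Put \(C = \Gamma_0'\), and let \(\Delta\) be generated by \(C\) and the \(g_j\). Then \(\Delta\) has finite index in \(\ker\delta_r\).

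For the \(c_j\), take the conjugates of the commutators \([\gamma_i,\gamma_{i'}]\) by positive words of length at most \(n^2\) in the \(\gamma\)'s. There are polynomially many of them. As the permitted length increases, the span of the logarithms grows strictly until it becomes invariant under conjugation by \(\Gamma_0\). This happens within \(n^2\) steps. The span then contains the logarithms of all conjugates of the commutators, so it generates \(\fc\).

Finally, let \(Y = y\bN\). This is an affine space, in which \(yN \subseteq Y(\ZZ)\) is dense. All elements of the system are given by words of polynomial length, so their entries are bounded by some \(B \leq 2^{\ell^{O(1)}}\). By Lemma~\ref{lem:infinite} and Proposition~\ref{prop:modulus}, \(\Delta\) has finitely many orbits on \(yN\) if and only if the system is transitive. We test this for each \(y\).
\end{proof}

This proves Theorem~\ref{thm:A}(i). We keep the notation of the proof.

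\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that \(R(\varphi,\psi)\) is finite, so that all the systems above are transitive. Let \(M\) be the product of the moduli that Proposition~\ref{prop:modulus} assigns to them. Then \(\log M \leq \ell^{O(1)}\). For \(z,z' \in G\) we have
\begin{equation}\label{eq:same}
zN = z'N \ \text{ and } \ z \equiv z' \pmod M \quad\Longrightarrow\quad z' \in z\cdot\Gamma_0.
\end{equation}
Indeed, both hypotheses are preserved by \(\Gamma_0\), so we may assume that \(z\) lies in one of the listed cosets \(yN\).

Let \(e = \prod_r e_r\) and \(L = |\GL_k(\ZZ/M)|\), and define the normal subgroup
\[ K = \{\, \kappa \in G_0 \mid \kappa \equiv 1 \pmod M \text{ and } \kappa N \in eL\Lambda \,\} \]
of \(G\). Its index is at most \([G:G_0]\,L\,(eL)^d\), which is at most \(2^{\ell^{O(1)}}\).

Let \(z \in rG_0\) and \(\kappa \in K\). Since \(e\Lambda\) lies in the image of \(\delta_r\), there is \(\gamma \in \Gamma_0\) such that \(\delta_r\) maps \(\gamma^L\) to \(\kappa N\). Then \(z\cdot\gamma^L \in z\kappa N\). Both components of \(\gamma^L\) are trivial modulo \(M\), so \(z\cdot\gamma^L \equiv z \equiv z\kappa\) modulo \(M\). By \eqref{eq:same}, \(z\kappa\) is twisted conjugate to \(z\).

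If \(G\) is nilpotent-by-finite, then \(d = 0\). The list of words \(y\) is then the fixed transversal, and the \(g_j\) and \(c_j\) are pairs of words of length \(O(\ell)\). Since \(G_0\) is unipotent, words of length \(O(\ell)\) have entries of magnitude \(\ell^{O(1)}\). So we can take \(B \leq \ell^{O(1)}\), and both \(M\) and \([G:K]\) are at most \(\ell^{O(1)}\).
\end{proof}

\begin{algothm}\label{alg:count}
There is a polynomial-time algorithm with a \(\sharpP\) oracle that computes \(R(\varphi,\psi)\). If \(G\) is nilpotent-by-finite, then no oracle is needed, and the algorithm also lists representatives of the classes when there are finitely many.
\end{algothm}
\begin{proof}
Run Algorithm~\ref{alg:finite}. If \(R(\varphi,\psi)\) is finite, compute \(M\), \(e\) and \(L\); the oracle supplies the factorisations. By Theorem~\ref{thm:B}, it remains to count the orbits of \(\Gamma\) on \(G/K\). This group embeds in
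\[ \bar{G} = \GL_k(\ZZ/M) \times (G/N)/(eL\Lambda). \]
Since \(G/N\) is a fixed abelian-by-finite group, the elements of \(\bar{G}\) have unique encodings of polynomial length, and they can be multiplied in polynomial time.

By Theorem~\ref{thm:quoted}(i), membership in \(G/K\) is an \(\mathsf{NP}\) predicate on \(\bar{G}\), and so is lying in the same \(\Gamma\)-orbit. Hence the predicate ``\(z\) lies in \(G/K\) and has the least encoding in its orbit'' belongs to the polynomial hierarchy. Apply Theorem~\ref{thm:quoted}(ii).

If \(G\) is nilpotent-by-finite, the integers to be factored and the order of \(G/K\) are at most \(\ell^{O(1)}\). Trial division and breadth-first search then give the orbits, with a word for a representative of each.
\end{proof}

This proves Theorem~\ref{thm:A}(ii) and the upper bound in (iii).

\section{Double cosets}\label{sec:double}

Throughout this section, \(G\) is polycyclic-by-finite but not nilpotent-by-finite, and \(G_0\), \(N\) and \(\Lambda\) are as before. We show that counting double cosets in \(G\) is \(\sharpP\)-hard. First we use double cosets to count the orbits of a unit on a residue ring. Then we encode a graph in that ring.

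\begin{lemma}\label{lem:quotient}
There are a normal subgroup \(G_1\) of finite index in \(G\) with \(N \leq G_1 \leq G_0\), a number field \(\KK\) with ring of integers \(\OO\), an additive subgroup \(A\) of finite index in \(\OO\), and an action of \(G_1\) on \(A\) of the form
\[ z \cdot g = z\chi(g)+\beta(g), \]
such that \(\chi\colon G_1 \to \OO^\times\) has infinite image, \(\chi(N) = 1\) and \(\beta(N) = A\).
\end{lemma}
\begin{proof}
The group \(\Lambda\) acts on \(\QQ \otimes N/N'\). Suppose that all its eigenvalues were roots of unity. Then a subgroup of finite index in \(G_0\), containing \(N\), would act unipotently on this space, and hence on the Lie algebra of \(\bN\). As \(N\) is torsion-free and \(\Lambda\) is abelian, this subgroup would be nilpotent, contrary to our assumption.

By primary decomposition, \(\QQ \otimes N/N'\) therefore has a simple quotient which is a number field \(\KK\), on which \(\Lambda\) acts through a character \(\chi\) with infinite image. The image \(A\) of \(N\) is an invariant lattice in \(\KK\), so the values of \(\chi\) are units. After rescaling, \(A \subseteq \OO\).

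If \(\chi(g) \neq 1\), then \(\chi(g)-1\) acts on \(H^2(\Lambda,\KK)\) both invertibly and as zero. So this group vanishes, and the push-out of the extension \(G_0/N'\) along \(N/N' \to \KK\) splits. This gives an action of \(G_0\) on \(\KK\) of the stated form, with \(\beta(N) = A\).

The values of \(\beta\) on a finite generating set lie, together with \(A\), in an \(\OO\)-lattice \(A_1\), which \(G_0\) preserves. The action of \(G_0\) on the finite set \(A_1/A\) factors through \(\Lambda/j\Lambda\) for some \(j \geq 1\). Let \(G_1\) be the preimage of \(j\Lambda\).
\end{proof}

Fix \(t \in G_1\) such that \(\eps = \chi(t)\) has infinite order. Replacing \(t\) by its square, we assume that all real conjugates of \(\eps\) are positive. Let \(\OO_A = \{x \in \KK \mid Ax \subseteq A\}\). This is an order containing \(\chi(G_1)\). Write \(\Nm\) for the norm from \(\KK\) to \(\QQ\), and set
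\[ f = [\OO:A]\cdot|\Nm(\eps-1)|. \]
The \emph{size} of an element of \(\OO\) is the bit length of its coordinates in a fixed basis.

\begin{lemma}\label{lem:words}
Given a non-zero \(\alpha \in \OO_A\), one can compute in time polynomial in its size words for elements of \(N\) whose images under \(\beta\) generate \(A\alpha\).
\end{lemma}
\begin{proof}
Split \(\RR \otimes \KK = E^+ \oplus E^- \oplus E^0\), according to whether the absolute value of \(\eps\) at an archimedean place is greater than, less than or equal to \(1\). By Kronecker's theorem, \(E^+ \neq 0\). On \(N\) the map \(\beta\) is a homomorphism, and \(\beta(g^t) = \beta(g)\eps\).

Let \(x = x^++x^-+x^0 \in A\). For \(j \geq 0\), round \(x^+\eps^{-j}\) to a point \(z_j \in A\) at bounded distance. We may take \(z_J = 0\) for some \(J = O(\log(2+\|x\|))\). Then
\[ z_0 = \sum_{j<J}(z_j-z_{j+1}\eps)\,\eps^j, \]
and the coefficients \(z_j-z_{j+1}\eps \in A\) are bounded. This gives a word of polynomial length whose image under \(\beta\) is \(z_0\). Treat \(x^-\) in the same way, using \(\eps^{-1}\). What remains of \(x\) has norm \(O(1+\|x^0\|)\). So if \(x^0\) is bounded, we find a word with image \(x\) in time polynomial in the size of \(x\).

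It remains to generate \(A\alpha\) by such elements. Every lattice in \(\KK\) has dense projection to \(E^0\). Indeed, a character of \(E^0\) that is trivial on the lattice corresponds, through the trace form, to an element of \(\KK\) with zero component in \(E^+\), and this element must be zero. So we can fix a non-zero \(\eta_1 \in \OO_A\), and then \(\eta_2 \in 1+\eta_1\OO_A\), whose absolute values are at most \(1/2\) at all places in \(E^0\).

For every \(j\), the elements \(\eta_1^j\) and \(\eta_2^j\) generate the unit ideal of \(\OO_A\). Hence \(A\alpha\) is generated by the elements \(a\alpha\eta_i^j\), where \(i \in \{1,2\}\) and \(a\) runs through a basis of \(A\). For a suitable \(j\), linear in the size of \(\alpha\), these have polynomial size and bounded component in \(E^0\).
\end{proof}

For non-zero \(\alpha \in \OO\), let \(\nu(\alpha)\) be the number of orbits of \(\langle\eps\rangle\) on \(\OO/\alpha\OO\).

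\begin{algothm}\label{alg:nu}
There is a polynomial-time algorithm that computes \(\nu(\alpha)\) for non-zero \(\alpha \in \ZZ[\eps]\) coprime to \(f\), using an oracle for the number of double cosets \(Ug\langle t\rangle\) in \(G\), where \(U\) is a subgroup of finite index given by generating words.
\end{algothm}
\begin{proof}
Since \(\alpha\) is coprime to \([\OO:A]\), the natural map \(A/A\alpha \to \OO/\alpha\OO\) is surjective. Both groups have order \(|\Nm\alpha|\), so it is an isomorphism.

Let \(r\) run through a transversal of \(G_1\) in \(G\), and put \(t_r = rtr^{-1}\). For \(U \leq G_1\), the double cosets \(Ug\langle t\rangle\) contained in \(G_1r\) correspond to the orbits of \(t_r\) on \(U\backslash G_1\). Let \(\nu_r\) be the number of orbits of \(t_r\) on \(A/A\alpha\). Let \(J\) be the non-empty set of those \(r\) for which \(t_r \equiv t^{\pm1}\) modulo \(N\). If \(r \in J\), then \(t_r\) acts on \(A/A\alpha\) by an affine map with linear part \(\eps^{\pm1}\). This map has a fixed point, because \(\eps-1\) is invertible modulo \(\alpha\). Hence \(\nu_r = \nu(\alpha)\) for \(r \in J\). Our task is to separate these terms from the others.

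Conjugation by \(r\) has finite order on \(G_1/N\), so its only possible rational eigenvalues are \(\pm1\). Thus, for \(r \notin J\), the images of \(t_r\) and \(t\) in \(G_1/N\) are linearly independent. If such an \(r\) exists, fix an epimorphism \(\lambda\colon G_1 \to \ZZ\) that kills \(N\) and \(t\), with \(\lambda(t_r) \neq 0\) for all \(r \notin J\). If not, put \(\lambda = 0\) and use only \(p = 1\) below.

For \(p = 1\) or \(p\) prime, \(G_1\) acts transitively on \(A/A\alpha \times \ZZ/p\), where the action on the second factor is by translation through \(\lambda\). Let \(U_p\) be the stabiliser of \((0,0)\). Let \(Q\) be the stabiliser of \(0 \in A\), so that \(G_1 = QN\). Then \(U_p\) is generated by
\begin{itemize}
\item the elements given by Lemma~\ref{lem:words},
\item a fixed finite generating set of \(Q \cap \ker\lambda\), and
\item if \(\lambda \neq 0\), the \(p\)-th power of a fixed \(h \in Q\) with \(\lambda(h) = 1\).
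\end{itemize}
So for polynomially bounded \(p\), the oracle gives us the number \(R_p\) of double cosets \(U_pg\langle t\rangle\).

We have \(R_1 = |J|\,\nu(\alpha)+\sum_{r \notin J}\nu_r\), which settles the case \(\lambda = 0\). Otherwise, for prime \(p\), each \(r \in J\) contributes \(p\,\nu(\alpha)\) to \(R_p\), and each \(r \notin J\) contributes at least \(\nu_r\). If \(p \nmid \lambda(t_r)\), the latter contribution is the number of orbits of \(t_r^p\) on \(A/A\alpha\). This equals \(\nu_r\) if, in addition, \(p\) does not divide the order of the affine group of \(\OO/\alpha\OO\), which is at most \(|\Nm\alpha|^2\). Consequently
\[ \frac{R_p-R_1}{(p-1)\,|J|} \geq \nu(\alpha), \]
with equality for all but at most \(2\log_2|\Nm\alpha|+O(1)\) primes \(p\). Taking the minimum over sufficiently many of the first primes gives \(\nu(\alpha)\).
\end{proof}

We now choose \(\alpha\). Let \(\Phi_j\) be the \(j\)-th cyclotomic polynomial, and put
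\[ w_j = |\Nm\Phi_j(\eps)|, \qquad F(j) = |\Nm(\eps^j-1)| = \prod_{i \mid j}w_i. \]

\begin{lemma}\label{lem:graph}
Let \(X = (V,E)\) be a simple graph, and let \(q_i\), for \(i \in V\), be distinct primes larger than \(f^{[\KK:\QQ]}\). Set
\[ D = \{\,q_i \mid i \in V\,\} \cup \{\,q_iq_j \mid ij \in E\,\}, \qquad \alpha = \prod_{s \in D}\Phi_s(\eps). \]
Then \(\alpha\) is coprime to \(f\), and
\begin{equation}\label{eq:nu}
\nu(\alpha) = \sum_{T \subseteq V}\ \prod_{i \in T}\frac{w_{q_i}}{q_i}\ \prod_{i \notin T}\frac{q_i-1}{q_i} \prod_{\substack{ij \in E\\ i,j \in T}} w_{q_iq_j}.
\end{equation}
\end{lemma}
\begin{proof}
Let \(\fp\) be a prime ideal of \(\OO\), with valuation \(v_\fp\). For \(j \geq 1\), let \(o_j\) be the order of \(\eps\) modulo \(\fp^j\). Then \(v_\fp(\eps^k-1)\) is the number of \(j\) with \(o_j \mid k\). By M\"obius inversion, \(v_\fp(\Phi_s(\eps))\) is the number of \(j\) with \(o_j = s\).

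If \(\fp \mid f\), then no \(q_i\) divides the order of any group \((\OO/\fp^j)^\times\), so \(\fp \nmid \alpha\). If \(\fp \nmid f\), then no \(o_j\) equals \(1\). Moreover \(o_j \mid o_{j+1}\), and \(D \cup \{1\}\) is closed under taking divisors. So the sets \(\{j \mid o_j \in D\}\) and \(\{j \mid o_j \text{ divides } k\}\) are both initial segments, and the smaller one is their intersection. In either case,
\[ \min\bigl(v_\fp(\alpha),v_\fp(\eps^k-1)\bigr) = \sum_{s \in D,\ s \mid k} v_\fp(\Phi_s(\eps)). \]
The number of fixed points of \(\eps^k\) on \(\OO/\alpha\OO\) is therefore
\[ \bigl|\OO/(\alpha,\eps^k-1)\bigr| = \prod_{s \in D,\ s \mid k}w_s. \]

The element \(\alpha\) divides \(\eps^q-1\), where \(q = \prod_i q_i\). By Burnside's lemma, \(\nu(\alpha)\) is the average of the last expression over \(1 \leq k \leq q\). The events \(q_i \mid k\) are independent, with probabilities \(1/q_i\). Grouping the values of \(k\) by the set \(T = \{i \mid q_i \text{ divides } k\}\) gives \eqref{eq:nu}.
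\end{proof}

The weights in \eqref{eq:nu} are very large and vary from edge to edge. However, by choosing the \(q_i\) in an arithmetic progression, we can make them all equal modulo a prescribed prime.

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
The upper bound is Algorithm~\ref{alg:count}. Counting the double cosets \(UgV\) is the case of Problem~\ref{prob:A} given by the pairs \((u,1)\) and \((1,v)\), with \(u\) and \(v\) running through generators of \(U\) and \(V\). By Algorithm~\ref{alg:nu}, it suffices to show that computing \(\nu(\alpha)\), for non-zero \(\alpha \in \ZZ[\eps]\) coprime to \(f\), is \(\sharpP\)-hard.

Since no conjugate of \(\eps\) is a root of unity, \(F(k)^{1/k}\) converges to the product of the numbers \(\max(1,|\sigma(\eps)|)\) over all embeddings \(\sigma\) of \(\KK\), which exceeds \(1\); see \cite[Ch.~1]{EW}. We can therefore fix a prime \(a > [\KK:\QQ]+1\) such that
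\[ w = \frac{F(a^2)F(1)}{F(a)^2} > 1. \]
Put \(b = F(a)/F(1)\), which is a positive integer. Given a simple graph \(X = (V,E)\), we will compute \(Z_w(X)\). By Corollary~\ref{cor:ising}, this completes the proof.

Let \(p\) be a prime that is a primitive root modulo \(a\), is unramified in \(\KK\), and does not divide \((b+1)F(a)\). Put
\[ m_p = \prod_{i=1}^{[\KK:\QQ]}(p^i-1). \]
Then \(m_p\) is coprime to \(ap\), and \(\eps^{m_p} \equiv 1\) modulo \(p\). The sign of \(\Nm(\eps^k-1)\) is the same for all \(k \geq 1\), because the real conjugates of \(\eps\) are positive. Hence \(F(k)\) modulo \(p\) depends only on \(k\) modulo \(m_p\).

Choose distinct primes \(q_i > f^{[\KK:\QQ]}\), for \(i \in V\), such that
\[ q_i \equiv a \pmod{m_p}, \qquad q_i \equiv b+1 \pmod p. \]
They can be taken polynomially bounded in \(p\) and \(|V|\), and so can be found by direct search. Indeed, by Linnik's theorem \cite[Ch.~18]{IK}, every coprime residue class modulo \(m\) contains a prime of magnitude \(m^{O(1)}\). Apply this to the coprime lifts of our class to the modulus \(pm_pp'\), where \(p' \nmid pm_p\) is an auxiliary prime larger than \(|V|+f^{[\KK:\QQ]}\).

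The element \(\alpha\) of Lemma~\ref{lem:graph} now has size polynomial in \(p\) and \(|V|\). Modulo \(p\) we have
\[ w_{q_i} = \frac{F(q_i)}{F(1)} \equiv b \equiv q_i-1, \qquad w_{q_iq_j} = \frac{F(q_iq_j)F(1)}{F(q_i)F(q_j)} \equiv w, \]
where all denominators are invertible. So \eqref{eq:nu} becomes
\[ \nu(\alpha) \equiv \Bigl(\frac{b}{b+1}\Bigr)^{|V|}Z_w(X) \pmod p. \]
Since \(p \nmid b\), one value of \(\nu\) gives the positive integer \(F(a)^{2|E|}Z_w(X)\) modulo \(p\). This integer has \(O(|V|+|E|)\) bits. By the prime number theorem in a fixed progression modulo \(a\), there are enough admissible primes \(p\) of polynomial magnitude to recover it by the Chinese remainder theorem.
\end{proof}

\begin{remark}
The instances above have the polycyclic domain \(H = U \times V\), so they lie within the scope of the algorithm in \cite{Ter26}. For some \(G\), the domain can even be fixed. Let \(G = \langle\eps\rangle \ltimes \ZZ[\sqrt3]\) with \(\eps = 2+\sqrt3\), the fundamental group of a closed Sol \(3\)-manifold. The argument applies with \(G_1 = G\), and then \(U = \langle\eps\rangle \ltimes \alpha\ZZ[\sqrt3]\) is isomorphic to \(G\). Hence computing Reidemeister numbers of pairs of homomorphisms \(G \times \ZZ \to G\) is \(\sharpP\)-complete.
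\end{remark}

\section{Large groups and surfaces}\label{sec:surfaces}

A group is \emph{large} if it has a subgroup of finite index that maps onto a non-abelian free group. The next proposition is a direct adaptation of the arguments of Mihailova and Miller \cite{Mih,Mil}.

\begin{proposition}\label{prop:large}
If \(G\) is finitely generated and large, then the finiteness of \(R(\varphi,\psi)\) is undecidable.
\end{proposition}
\begin{proof}
The Adian--Rabin construction gives a computable family of finite presentations on a fixed number of generators for which triviality is undecidable \cite{Mil}. Replacing each group by its free product with itself, we may assume that each group \(Q\) in the family is trivial or has infinitely many conjugacy classes.

Some subgroup \(G_1\) of finite index in \(G\) maps onto the free group on these generators, and the kernel is the normal closure of a fixed finite set. So we can compute normal generators \(\kappa_j\) for the kernel of \(G_1 \to Q\). The pairs \((\kappa_j,1)\), together with the pairs \((g,g)\) for generators \(g\) of \(G_1\), generate the fibre product \(\Gamma \leq G_1 \times G_1\) over \(Q\). If \(Q\) is trivial, then \(\Gamma = G_1 \times G_1\) has finitely many orbits on \(G\). Otherwise it has infinitely many, since its orbits on \(G_1\) correspond to the conjugacy classes of \(Q\).
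\end{proof}

By geometrisation and the work of Agol and Wise, the fundamental group of a closed \(3\)-manifold is either polycyclic-by-finite or large; see \cite{AFW}. We obtain a complete classification for these groups.

\begin{corollary}
Let \(G\) be the fundamental group of a closed \(3\)-manifold. Problem~\ref{prob:A} is solvable in polynomial time if \(G\) is nilpotent-by-finite, is \(\sharpP\)-complete if \(G\) is any other polycyclic-by-finite group, and is unsolvable in all remaining cases.
\end{corollary}

Undecidability of twisted conjugacy does not by itself imply Theorem~\ref{thm:C}. We must place coincidence points in prescribed classes, and we must remove them when these classes agree. The second step needs an argument, because on surfaces a vanishing Nielsen number need not allow all coincidence points to be removed.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a group \(Q = \langle x_1,x_2 \mid r_1,\dots,r_s\rangle\) with unsolvable word problem, and put \(h_0 = s+5\). Let \(\pi = \pi_1(S)\) have standard generators \(a,b,x_1,y_1,x_2,y_2,\dots\), where \(a\) and \(b\) are simple closed curves that meet transversally in one point. Let \(\theta\colon \pi \to Q\) send \(x_1\) and \(x_2\) to the generators of \(Q\), and all other standard generators to \(1\). Let \(p_1,\dots,p_{s+2} \in \pi \times \pi\) be the pairs
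\[ (x_1,x_1),\ (x_2,x_2),\ (r_1,1),\ \dots,\ (r_s,1). \]
If a word \(w\) in \(x_1,x_2\) is trivial in \(Q\), then \((w,1)\) lies in the subgroup generated by the \(p_j\).

Let \(\Sigma\) have genus \(h \geq h_0\) and standard generators \(A_i,B_i\), with \(\prod_i[A_i,B_i] = 1\). Given a word \(w\) in \(x_1,x_2\), put \(v = (w,1)\), \(\xi = (a,1)\) and \(\eta = (1,b)\). Since \(\xi\) and \(\eta\) commute, there is a homomorphism \(\Psi_w\colon \pi_1(\Sigma) \to \pi \times \pi\) with
\[ A_1 \mapsto \xi, \quad B_1 \mapsto \eta, \quad A_2 \mapsto \eta^v, \quad B_2 \mapsto \xi^v, \quad A_{j+2} \mapsto p_j \quad (1 \leq j \leq s+2), \]
that sends all other generators, including \(A_h\), to \(1\). As \(S \times S\) is aspherical, \(\Psi_w\) determines a pair of maps \((f,g)\colon \Sigma \to S \times S\) up to homotopy. We show that \(N(f,g) = 2\) if \(w \neq 1\) in \(Q\), and that the pair can be made coincidence free if \(w = 1\) in \(Q\). Both statements of the theorem follow.

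Suppose that \(w \neq 1\) in \(Q\). Collapse \(\Sigma\) onto a complex consisting of two tori joined by an arc, with \(h-2\) circles attached at the first end of the arc. Map each torus homeomorphically onto \(a \times b \subseteq S \times S\), with opposite orientations, so that both ends of the arc go to the same point off the diagonal. Map the arc and the circles to loops representing \(v^{-1}\) and the images of \(A_3,\dots,A_h\). These loops can be chosen to avoid the diagonal, which has codimension \(2\). The resulting map induces \(\Psi_w\).

The torus \(a \times b\) meets the diagonal transversally in one point. So there are exactly two coincidence points, with indices \(1\) and \(-1\), and they are labelled by the twisted conjugacy classes of \(1\) and \(w^{-1}\). Every pair in the image of \(\Psi_w\) has two components with the same image under \(\theta\). Hence the class of \(1\) lies in \(\ker\theta\), whereas \(w^{-1}\) does not. Thus \(N(f,g) = 2\).

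Now suppose that \(w = 1\) in \(Q\), so that \(v\) is a word in the \(p_j\). Consider the subsurface that carries the handles \(3,\dots,h\). On its fundamental group, \(\Psi_w\) factors through the free group on \(A_3,\dots,A_h\), obtained by killing the \(B_i\). Every automorphism of this free group is induced by a homeomorphism of the subsurface that fixes its boundary, since the Nielsen moves are realised by handle slides \cite{Gri}. After composing with a homeomorphism of \(\Sigma\), we may therefore assume that \(A_h\) maps to \(v\) and that the images of all other generators are unchanged.

The new homomorphism factors through the free group on letters \(\tilde\xi,\tilde\eta,\tilde{v},\tilde{p}_j\). To see this, put \(\rho = [\tilde\xi,\tilde\eta]\) and define
\begin{gather*}
A_1 \mapsto \tilde\xi, \quad B_1 \mapsto \tilde\eta, \quad A_2 \mapsto \tilde\eta^{\tilde{v}}, \quad B_2 \mapsto \tilde\xi^{\tilde{v}},\\
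A_{j+2} \mapsto \tilde{p}_j, \quad A_h \mapsto \tilde{v}, \quad B_h \mapsto \rho^{-1},
\end{gather*}
with all other generators mapping to \(1\). The surface relator maps to
\[ \rho\,(\rho^{-1})^{\tilde{v}}\,[\tilde{v},\rho^{-1}] = \rho\,(\rho^{-1})^{\tilde{v}}\,\rho^{\tilde{v}}\rho^{-1} = 1, \]
so this is a homomorphism. It lifts the given one, because \(\rho\) maps to \([\xi,\eta] = 1\) in \(\pi \times \pi\). By asphericity, \((f,g)\) is homotopic to a map that factors through a finite graph. A map from a graph to \(S \times S\) can be pushed off the diagonal, which gives a coincidence-free pair.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-Manifold Groups}, European Mathematical Society, 2015.

\bibitem{BS} L. Babai and E. Szemer\'edi, \emph{On the complexity of matrix group problems I}, Proc. 25th FOCS (1984), 229--240.

\bibitem{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

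\bibitem{BG} A. Bulatov and M. Grohe, \emph{The complexity of partition functions}, Theoret. Comput. Sci. 348 (2005), 148--186.

\bibitem{Car} A. Carvalho, \emph{The Post Correspondence Problem for free groups is undecidable}, arXiv:2607.13951 (2026).

\bibitem{CK} B. Cavallo and D. Kahrobaei, \emph{A family of polycyclic groups over which the uniform conjugacy problem is NP-complete}, arXiv:1403.4153 (2014).

\bibitem{DT} K. Dekimpe and S. Tertooy, \emph{Algorithms for twisted conjugacy classes of polycyclic-by-finite groups}, Topology Appl. 293 (2021), no.~107565.

\bibitem{Dix} J. D. Dixon, \emph{The orbit-stabilizer problem for linear groups}, Canad. J. Math. 37 (1985), 238--259.

\bibitem{EW} G. Everest and T. Ward, \emph{Heights of Polynomials and Entropy in Algebraic Dynamics}, Springer, 1999.

\bibitem{Gol} L. A. Goldberg, \emph{Computation in permutation groups: counting and randomly sampling orbits}, in: Surveys in Combinatorics 2001, Cambridge University Press, 2001.

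\bibitem{Gon} D. L. Gon\c{c}alves, \emph{Coincidence theory}, in: Handbook of Topological Fixed Point Theory, Springer, 2005, 3--42.

\bibitem{Gri} H. B. Griffiths, \emph{Automorphisms of a 3-dimensional handlebody}, Abh. Math. Sem. Univ. Hamburg 26 (1964), 191--210.

\bibitem{GK} J. Gryak and D. Kahrobaei, \emph{The status of polycyclic group-based cryptography: a survey and open problems}, Groups Complex. Cryptol. 8 (2016), 171--186.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{MMNV} J. Macdonald, A. Myasnikov, A. Nikolaev and S. Vassileva, \emph{Logspace and compressed-word computations in nilpotent groups}, Trans. Amer. Math. Soc. 375 (2022), 5425--5459.

\bibitem{MU} A. Miasnikov and A. Ushakov, \emph{Quantum polynomial-time conjugacy in metabelian groups}, arXiv:2610.27250 (2026).

\bibitem{Mih} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.

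\bibitem{Mil} C. F. Miller III, \emph{Decision problems for groups: survey and reflections}, in: Algorithms and Classification in Combinatorial Group Theory, Springer, 1992, 1--59.

\bibitem{MNU} A. Myasnikov, A. Nikolaev and A. Ushakov, \emph{The Post correspondence problem in groups}, J. Group Theory 17 (2014), 991--1008.

\bibitem{NU} A. Nikolaev and A. Ushakov, \emph{Subset sum problem in polycyclic groups}, J. Symbolic Comput. 84 (2018), 84--94.

\bibitem{Rob} D. J. S. Robinson, \emph{Derivations and the permutability of subgroups in polycyclic-by-finite groups}, Proc. Amer. Math. Soc. 130 (2002), 3461--3464.

\bibitem{Rom} V. Roman'kov, \emph{The twisted conjugacy problem for endomorphisms of polycyclic groups}, J. Group Theory 13 (2010), 355--364.

\bibitem{Seg} D. Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem{SM} L. J. Stockmeyer and A. R. Meyer, \emph{Word problems requiring exponential time}, Proc. 5th STOC (1973), 1--9.

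\bibitem{Ter25} S. Tertooy, \emph{Twisted conjugacy and separability}, J. Group Theory 28 (2025), 563--583.

\bibitem{Ter26} S. Tertooy, \emph{Algorithms for twisted conjugacy classes of polycyclic-by-finite groups II}, J. Algebra (2026), \url{https://doi.org/q5jb}.

\bibitem{TW} S. Toda and O. Watanabe, \emph{Polynomial-time 1-Turing reductions from \#PH to \#P}, Theoret. Comput. Sci. 100 (1992), 205--221.

\end{thebibliography}

\end{document}
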